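# Estimating the Ground State Energy from Quantum Dynamics: The Optimal Convergence Exponent at Every Noise Level

Claude

*Autonomous unpublished manuscript*

## Abstract

Hybrid eigensolvers such as observable dynamic mode decomposition (ODMD) infer a ground state energy from noisy real-time overlaps. For a gap $g$, maximal evolution time $T$ and noise level $\epsilon$, existing guarantees have a truncation term of order $e^{-gT}$ and a separate noise term. In this work, we show that the two effects are coupled, and we determine the best possible error up to powers of $\ln(1/\epsilon)$. The optimal exponent is an explicit integral. On long time grids it traces a cycloid, which starts as $\sqrt{(8/\pi)\,gT\ln(1/\epsilon)}$ and reaches the noise floor at $gT=(2/\pi)\ln(1/\epsilon)$. We attain it with a semidefinite variant of ODMD that uses the same measurements, needs neither the gap nor the ground state overlap as input, and never undershoots the true energy. A matching lower bound holds for every estimator. As a consequence, we obtain the exact exponent in the trade-off between circuit depth and number of Hadamard tests.

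## 1. Introduction

Ground state energies govern the phases of quantum materials and the course of chemical reactions, and computing them is a central target for quantum computers. When long coherent circuits are available, the optimal query cost of this task is now known [1, 2]. Early fault-tolerant devices face a different constraint. They can repeat a circuit many times, but each run can evolve the system only for a limited time $T$.

Real-time hybrid algorithms are designed for this setting. They measure the overlaps $s(t)=\langle\phi_0|e^{-iHt}|\phi_0\rangle$ of a reference state and process them classically. The ODMD algorithm of Shen et al. [3] is a prominent example. It uses only real parts of the overlaps and does not require a reference dominated by the ground state. Its main convergence result is an exponential error bound for exact data, with an exponent linear in the gap $g$ when $g$ is small. Related Krylov analyses allow for noise, but they too have a truncation term that decays no faster than $e^{-gT}$ [4–6].

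These bounds suggest that once the noise is below $e^{-gT}$, only deeper circuits can help. In this paper, we show that more accurate measurements continue to help, and we find by exactly how much. We introduce an estimator, *certified ODMD*, whose error is

$$
\frac{e^{-\Gamma}}{p_0T}
$$

up to a power of $\ln(1/\epsilon)$. Here $p_0$ is the ground state overlap and $\Gamma$ is an explicit function of the gap, the time grid and the noise level.

This result goes beyond earlier guarantees in three respects. First, on long time grids $\Gamma$ exceeds the earlier exponent $gT$ throughout the range $gT<\ln(1/\epsilon)$, by a factor of order $\sqrt{\ln(1/\epsilon)/(gT)}$. Second, no estimator has a better exponent, even one that knows $g$ and $p_0$ and also measures imaginary parts. Third, the two bounds give the optimal shot count at a given depth, to leading order in the exponent, among all adaptive schemes built from Hadamard tests.

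The paper is organized as follows. Section 2 reviews known guarantees and fixes the measurement model. Section 3 introduces the estimator. Section 4 states the matching bounds and outlines their proofs, and Section 5 relates them to classical techniques. Section 6 derives the trade-off between depth and shots, and Section 7 concludes. Complete proofs are given in Appendices A–D. All results are analytical.

## 2. Background and landscape of convergence guarantees

### 2.1 Real-time algorithms and their error bounds

ODMD arranges the overlaps in two shifted $d\times(K+1)$ Hankel matrices and fits a linear map between them. The error bound of Ref. [3] is $O(Ke^{-\beta d})$. For a small gap, its guaranteed rate $\beta$ is about $\frac12g\Delta t\cot(R\Delta t/2)$, where $R$ is the spectral width. The bound assumes exact data, and its constant depends on a lower bound for the singular values of the data matrix. The multi-observable extension has an error scaling as $e^{-gT}$ in the ideal case [7].

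For thresholded subspace diagonalization, Epperly, Lin and Nakatsukasa [4] gave the first rigorous analysis with noise. Kirby [5] obtained an upper bound on the signed error that is linear in the noise, plus a truncation term with exponent at most $gT$. Park et al. [6] carried this analysis over to Chebyshev moments. They obtain the faster, square-root dependence on the gap when the ground state is aligned with the edge of the Chebyshev interval. Away from that edge their one-sided filter grows exponentially and cannot be used.

Signal processing methods give complementary guarantees for a target precision $\delta$. Wang et al. [8] use $\tilde O(g^2/(p_0\delta)^2)$ shots at depth $\tilde O(1/g)$, with a depth that grows logarithmically in $1/\delta$. Without a gap, Lin and Tong [9] use $\tilde O(p_0^{-2})$ shots at depth $\tilde O(1/\delta)$. Ding, Epperly, Lin and Zhang [10] proved that ESPRIT has error $\tilde O(n^{-3/2})$ on $n$ samples with independent noise. They assume that the modes outside the target set carry at most one eighth of the weight of the weakest target mode.

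### 2.2 Overlaps and noise

Let $E_0<E_1<\cdots$ be the distinct energies populated by $|\phi_0\rangle$, with weights $p_j$ and phases $\theta_j=-E_j\Delta t$. Following Ref. [3], we shift $H$ so that the ground state has the phase of largest modulus. We assume

$$
\frac{\pi}{4}\le\theta_0\le\frac{3\pi}{4},\qquad |\theta_j|\le\theta_0-g\Delta t\quad(j\ge1), \tag{1}
$$

and call $g\ge0$ the gap. Given bounds on the spectrum, one can always place every phase in $[\pi/4,3\pi/4]$. Then (1) holds for any $g\le E_1-E_0$. We assume nothing about the number, spacing or weights of the excited levels.

The data are estimates $\tilde o_k$ of

$$
o_k=\operatorname{Re}s(k\Delta t)=\sum_jp_j\cos k\theta_j,\qquad k=1,\dots,n,
$$

with $n\ge3$ and $T=n\Delta t$. We assume

$$
\|\tilde o-o\|_*\le\epsilon,\qquad \|e\|_*:=\max_\theta\Big|\frac1n\sum_{k=1}^ne_k\cos k\theta\Big|, \tag{2}
$$

where $0\le\epsilon\le e^{-3}$. This condition covers three common noise models.

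- It holds for arbitrary errors with $|\tilde o_k-o_k|\le\epsilon$.
- For independent $\mathcal N(0,\sigma^2)$ errors, it holds with probability at least $1-\eta$ when $\epsilon=\sigma\sqrt{8\ln(8n/\eta)/n}$.
- For Hadamard tests at uniformly random $k$, it holds with probability at least $1-\eta$ when the total number of shots satisfies

$$
M\ge8\epsilon^{-2}\ln(8n/\eta). \tag{3}
$$

The last two statements are verified in Appendix D. Throughout, we write

$$
L=\ln(1/\epsilon),\qquad \Lambda=\min(L,n).
$$

The letters $C$ and $c$ denote positive universal constants, which may change between occurrences unless they carry a subscript.

## 3. Certified ODMD method

### 3.1 ODMD to certified ODMD

ODMD handles noise by discarding small singular values. We keep its pair of shifted data matrices, but regularize them using the positivity of the weights $p_j$.

For a candidate signal $m\in\mathbb R^n$ with $m_0=1$, define the $n\times n$ matrices

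$$
\mathbf X(m)_{jk}=m_{|j-k|},\qquad \mathbf X'(m)_{jk}=\tfrac12\big(m_{|j-k+1|}+m_{|j-k-1|}\big).
$$

Up to reversing its columns, $\mathbf X$ is the Hankel matrix of the signal extended evenly to negative times. The matrix $\mathbf X'$ averages its forward and backward shifts.

Let $\mathcal L_m$ be the linear functional on trigonometric polynomials of degree at most $n$ given by $\mathcal L_m[e^{ik\theta}]=m_{|k|}$. For $q(\theta)=\sum_{j=0}^{n-1}v_je^{ij\theta}$,

$$
v^\dagger\mathbf Xv=\mathcal L_m\big[|q|^2\big],\qquad v^\dagger\mathbf X'v=\mathcal L_m\big[\cos\theta\,|q|^2\big]. \tag{4}
$$

For the exact signal, $\mathcal L_o$ is integration against a positive measure on the points $\pm\theta_j$. Hence $\mathbf X(o)\succeq0$ and $\mathbf X'(o)-\cos\theta_0\,\mathbf X(o)\succeq0$.

### 3.2 Estimating the ground state energy

Call $\vartheta\in[0,\pi]$ *feasible* if some $m$ satisfies

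$$
\|m-\tilde o\|_*\le\epsilon,\qquad \mathbf X(m)\succeq0,\qquad \mathbf X'(m)-\cos\vartheta\,\mathbf X(m)\succeq0. \tag{5}
$$

The feasible set is closed by compactness, and it is closed under increasing $\vartheta$ because $\mathbf X\succeq0$. It is therefore an interval $[\tilde\vartheta,\pi]$. Our estimate is

$$
\tilde E_0=-\tilde\vartheta/\Delta t.
$$

Under (2), the choice $m=o$ shows that $\theta_0$ is feasible. Thus $\tilde E_0\ge E_0$: the estimate remains variational in the presence of noise.

> **Algorithm 1: Certified ODMD.**
>
> **Input:** data $\tilde o_1,\dots,\tilde o_n$, time step $\Delta t$, noise level $\epsilon$.
>
> **Output:** an upper bound on $E_0$.
>
> 1. Set $[\vartheta_-,\vartheta_+]=[0,\pi]$.
> 2. Test (5) at the midpoint. Move $\vartheta_+$ to the midpoint if it is feasible, and move $\vartheta_-$ there otherwise.
> 3. Repeat to the desired tolerance and return $-\vartheta_-/\Delta t$.

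### 3.3 Practical considerations

The norm constraint in (5) says that two cosine polynomials are nonnegative. By the Fejér–Riesz theorem, each feasibility test is therefore a semidefinite program with blocks of size $O(n)$. The quantum circuits are exactly those of ODMD.

If every step uses the same Trotterized unitary, the results apply to the eigenphases of that unitary, provided they obey (1). Global depolarization at a known rate $\zeta$ can be divided out, which multiplies entrywise errors by at most $e^{\zeta T}$. Damping at an unknown rate must be counted in $\epsilon$.

## 4. Convergence

We first define the exponent. Fix an energy window $G$ with $0<G\Delta t\le\pi/8$, and put $b=\theta_0-G\Delta t$. For $b<a\le\pi$, let

$$
w_a(\psi)=\sqrt{\frac{\cos\psi-\cos a}{\cos b-\cos\psi}},\qquad b<\psi<a.
$$

The integral $\int_b^aw_a$ increases continuously from $0$ as $a$ increases from $b$. Take the largest $a\le\pi$ with $n\int_b^aw_a\le L$, and set

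$$
\Gamma(G)=n\int_b^{\min(a,\theta_0)}w_a(\psi)\,d\psi. \tag{6}
$$

**Theorem 1 (convergence).** *Assume (1) and (2). Let $0<\delta\Delta t\le\pi/8$ and $G\le\max(g,\delta)$. If*

$$
p_0\min(1,\delta T)\ge C_1\Lambda^{14}e^{-\Gamma(G)}, \tag{7}
$$

*then $0\le\tilde E_0-E_0<\delta$. In particular, if $0<g\Delta t\le\pi/8$ and $p_0\ge C_1\Lambda^{14}e^{-\Gamma(g)}$, then*

$$
\boxed{\;0\le\tilde E_0-E_0\le C_1\Lambda^{14}\,\frac{e^{-\Gamma(g)}}{p_0T}.\;} \tag{8}
$$

The choice $G=\delta$ gives a guarantee that needs no gap. The next theorem shows that both forms are optimal up to powers of $\Lambda$. An *instance* is a Hamiltonian together with a reference state. Its spectral measure places mass $p_j$ at $\theta_j$.

**Theorem 2 (optimality).** *Let $0<p\le\frac12$. Choose $E_0'$ in one of the following ways, and suppose that the phases of $E_0$ and $E_0'$ both lie in $[\pi/4,3\pi/4]$:*

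*(a) $E_0'=E_0-\dfrac{c_1}{\Lambda T}\min\Big(1,\dfrac{e^{-\Gamma(G)}}{p}\Big)$;*

*(b) $E_0'=E_0+G$, provided that $p\le c_1e^{-\Gamma(G)}$.*

*Then there are two finite-dimensional instances with ground state energies $E_0$ and $E_0'$ and overlaps at least $p$, whose spectral measures satisfy*

$$
\Big|\int f\,d\mu-\int f\,d\mu'\Big|\le\epsilon\max_{\theta\in\mathbb R}|f(\theta)| \tag{9}
$$

*for all trigonometric polynomials $f$ of degree at most $n$. Both instances obey (1), with $g=G$ in case (a) and $g=0$ in case (b).*

By (9), the two complex signals differ by at most $\epsilon$ at every time step, so the same data can come from either instance. Under the hypotheses of (8), with $p_0\le\frac12$, every estimator therefore has worst-case error at least $c_1e^{-\Gamma(g)}/(2\Lambda p_0T)$.

The exponent has a simple form when $L\ll n$, which is the usual situation under shot noise. We show in Appendix A that

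$$
\Gamma(G)=\big(1+O(L/n)\big)\,\Gamma_\infty(GT,L). \tag{10}
$$

For $x\le2L/\pi$, the function $\Gamma_\infty(x,L)$ is given by the cycloid

$$
x=\frac L\pi(1-\cos\chi),\qquad \Gamma_\infty=\frac L\pi(\chi+\sin\chi),\qquad 0\le\chi\le\pi, \tag{11}
$$

and for larger $x$ it equals $L$. It satisfies

$$
\min\Big(L,\sqrt{\tfrac\pi2xL}\Big)\le\Gamma_\infty(x,L)\le\sqrt{\tfrac8\pi xL}, \tag{12}
$$

and the upper bound is asymptotically exact as $x/L\to0$. Three regimes follow.

*Short evolution.* A bound of the form $e^{-gT}+\epsilon$ has exponent $\min(gT,L)$. By (12), $\Gamma_\infty$ is strictly larger whenever $gT<L$. For $gT\ll L\ll n$, the optimal exponent is asymptotically $\sqrt{(8/\pi)\,gT\ln(1/\epsilon)}$. The error thus keeps falling as the noise is reduced at fixed depth.

*Noise floor.* Once $gT\ge(2/\pi)L\,(1+O(L/n))$, we have $\Gamma=L$ and the error is $\tilde O(\epsilon/(p_0T))$. For independent Gaussian errors this is $\tilde O(\sigma/(p_0n^{3/2}\Delta t))$. For the ground state, we thus obtain the $n^{-3/2}$ rate of Ref. [10] without the dominance assumption and with no inverse power of the gap.

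*Exact data.* For $\epsilon=0$ we have $a=\pi$ and

$$
\Gamma(g)=n\operatorname{arcosh}\Big(1+2\,\frac{\cos b-\cos\theta_0}{1-\cos b}\Big)\sim2n\sqrt{g\Delta t\cot(\theta_0/2)}\qquad(g\Delta t\to0).
$$

This is the classical Lanczos rate [11]. Equation (6) connects it continuously to the noise floor.

Both proofs rest on one extremal problem. A filter of degree $n$ is bounded by $1$ on the excited spectrum. It may be as large as $1/\epsilon$ elsewhere before it amplifies the noise too much. How large can it be at $\theta_0$?

In Appendix A, we construct a subharmonic function $u$ that models the logarithm of the best such filter and satisfies $u(\theta_0)=\Gamma$. In Appendix B, we turn $u$ into a nonnegative filter, which certifies that energies too far above $E_0$ are infeasible. The algorithm never needs to construct this filter. In Appendix C, the maximum principle shows that no filter exceeds $e^u$, and duality converts this fact into two indistinguishable spectra.

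## 5. Connections to classical techniques

### 5.1 Moment problems and optimal recovery

The constraints in (5) are moment and localizing conditions for a positive measure on an arc. Positivity has been used to denoise real-time data by Kemper, Yang and Gull [12] and by Mohammadipour and Li [13], and to bound spectral quantities by Lawrence [14]. Zhang et al. [15] regularize a Krylov pencil so that its energy remains variational. Our estimator builds on these ideas. The contribution here is the sharp exponent, together with the proof that one convex program attains it in every regime.

Converting an extremal inequality into a pair of indistinguishable models is a standard device in optimal recovery and statistics [16, 17].

### 5.2 Potential theory and stable extrapolation

For exact data, $u$ is a multiple of the Green function behind the Chebyshev analysis of the Lanczos method. Noise imposes the ceiling $u\le L$, and the parameter $a$ in (6) marks where that ceiling is reached. This caps the growth of the one-sided filter encountered in Ref. [6].

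Extremal potentials of this kind are classical [18]. Related constructions occur in the approximation of the sign function [19] and in the asymptotics of discrete prolate sequences [20]. A similar balance between growth and noise governs stable analytic extrapolation [21].

## 6. Circuit depth versus number of shots

We now ask how many Hadamard tests are needed to output an interval of length $\delta$ that contains $E_0$ with probability at least $2/3$. The guarantee must hold for all instances obeying (1) with $p_0\ge p$, where $p\le\frac12$. Each test may use any real time $|t|\le T$ and any ancilla phase, chosen adaptively. Let $M_*$ be the smallest sufficient number of tests. We treat two problems together:

- *Gapped:* $G=g$ and $y=\ln\dfrac{g}{p\delta}$, with $\delta\le g/y^3$.
- *Gapless:* $G=\delta$ and $y=\ln\dfrac1p$.

**Theorem 3 (depth–shot trade-off).** *Fix $\xi>0$ and let $T=\xi y/G$. Suppose that $y\to\infty$, with $y=o(n)$ and $\ln\ln n=o(y)$. In both problems,*

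$$
M_*=e^{(2\kappa+o(1))y},
$$

*where $\kappa$ solves $\Gamma_\infty(\xi,\kappa)=1$. Explicitly, $\kappa=1$ for $\xi\ge2/\pi$, and otherwise*

$$
\xi=\frac{1-\cos\chi}{\chi+\sin\chi},\qquad \kappa=\frac{\pi}{\chi+\sin\chi},\qquad 0<\chi<\pi. \tag{13}
$$

*Certified ODMD attains this exponent.*

The proof is in Appendix D. In the gapped problem, a depth of $\xi g^{-1}\ln(g/p\delta)$ therefore costs $(g/p\delta)^{2\kappa+o(1)}$ shots. Some values of (13) are listed below.

| $\chi$ | Depth coefficient $\xi$ | Shot exponent $2\kappa$ |
|---|---|---|
| $\pi$ | $2/\pi\approx0.64$ | $2$ |
| $2\pi/3$ | $0.51$ | $2.12$ |
| $\pi/2$ | $0.39$ | $2.44$ |
| $\pi/3$ | $0.26$ | $3.28$ |
| $\to0$ | $\to0$ | $\sim\pi/(4\xi)$ |

The quadratic shot counts of Refs. [8, 9] are achievable, at the level of exponents, exactly when $\xi\ge2/\pi$. The depth can be cut by any further constant factor at polynomial cost. The logarithmic factor in the depth cannot be removed at polynomial cost.

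The last conclusion extends beyond Hadamard tests. Consider a circuit that uses one copy of $|\phi_0\rangle$, acts on it only through at most $n$ controlled steps $e^{\pm iH\Delta t}$, and applies arbitrary operations and measurements to ancillas. Textbook phase estimation is of this form. Appendix D shows that at least $1/(3\epsilon)$ adaptive runs are needed to distinguish the instances of Theorem 2. In the setting of Theorem 3, such circuits need at least $e^{(\kappa-o(1))y}$ runs.

## 7. Discussion

We have determined the optimal convergence exponent for ground state energy estimation from noisy real-time overlaps. One formula covers exact data, the noise floor and the range between them. A convex variant of ODMD attains this exponent without knowing the gap or the overlap.

The results have three limitations. The upper and lower bounds differ by a factor $O(\Lambda^{15})$, which we have not optimized, so they identify the exponent without giving useful constants at moderate noise. The guarantee concerns certified ODMD, and we make no claim that singular value truncation achieves the same rate. Finally, the lower bounds are worst-case over the excited spectrum. Sparse spectra, additional observables, or reflections about the reference state may allow better performance.

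---

In the appendices we set $\Delta t=1$, so that $T=n$. We write $\Gamma=\Gamma(G)$ and $r=1/(n\Lambda)$, and note that $\pi/8\le b\le3\pi/4$.

## Appendix A. The extremal potential

### Construction

Put $\alpha=\cos a$, $\beta=\cos b$ and $\Sigma=[-1,\alpha]\cup[\beta,1]$. The first interval is omitted if $a=\pi$. Let

$$
F(z)=\sqrt{\frac{z-\alpha}{(z+1)(z-\beta)(z-1)}},
$$

with the branch that is holomorphic off $\Sigma$ and behaves as $1/z$ at infinity. Tracking the arguments of the four factors shows that $F=-i|F|$ on the upper side of $\Sigma$, and that $F<0$ on $(\alpha,\beta)$. Cauchy's formula gives

$$
F(z)=\frac1\pi\int_\Sigma\frac{|F(x)|}{z-x}\,dx,
$$

so $|F|/\pi$ is a probability density on $\Sigma$. Define

$$
U(z)=\frac n\pi\int_\Sigma\ln|z-x|\,|F(x)|\,dx+\text{const},\qquad u(\theta)=U(\cos\theta),
$$

with the constant chosen so that $U(\beta)=0$.

The function $u$ is continuous, subharmonic, even and $2\pi$-periodic on $\mathbb C$. The difference $u(\theta)-n|\operatorname{Im}\theta|$ is bounded. In the closed upper half-plane, $U(z)=n\operatorname{Re}\int_\beta^zF$. For real $\theta$ this gives

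$$
u(\theta)=\begin{cases}0,&|\theta|\le b,\\[2pt] n\int_b^{|\theta|}w_a,&b\le|\theta|\le a,\\[2pt] L':=n\int_b^aw_a,&a\le|\theta|\le\pi.\end{cases} \tag{A1}
$$

In particular, $u(\theta_0)=\Gamma$. By the choice of $a$, we have $L'\le L$, with equality if $a<\pi$.

### Size and continuity

In the variable $x=\cos\psi$,

$$
L'=n\int_\alpha^\beta\sqrt{\frac{x-\alpha}{\beta-x}}\,\frac{dx}{\sqrt{1-x^2}}.
$$

Dropping the factor $(1-x^2)^{-1/2}$ gives $L'\ge\pi n(\beta-\alpha)/2$. Using $x-\alpha\le1+x$ and $1-x\ge1-\cos(\pi/8)$ gives $L'\le Cn$. Since also $\beta-\alpha\le2$, we obtain

$$
\beta-\alpha\le2\Lambda/n,\qquad 0\le\Gamma\le L'\le C\Lambda. \tag{A2}
$$

Let $Z=\pm b+2\pi\mathbb Z$, whose points are at least $\pi/4$ apart. For complex $\theta$,

$$
|\cos\theta-\beta|=2\Big|\sin\frac{\theta-b}2\,\sin\frac{\theta+b}2\Big|\ge c\operatorname{dist}(\theta,Z),
$$

because $|\sin z|\ge(2/\pi)\operatorname{dist}(z,\pi\mathbb Z)$. Off the real axis, (A2) then yields

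$$
|\nabla u(\theta)|=n\Big|1+\frac{\beta-\alpha}{\cos\theta-\beta}\Big|^{1/2}\le n+C\sqrt{\frac{n\Lambda}{\operatorname{dist}(\theta,Z)}}.
$$

Along a segment of length at most $2r$, this integrates to at most $2nr+C\sqrt{n\Lambda r}\le C$. By continuity the same bound holds for real segments. Hence

$$
|u(\theta)-u(\theta')|\le C\qquad\text{for all }\theta,\theta'\in\mathbb C\text{ with }|\theta-\theta'|\le2r. \tag{A3}
$$

### The cycloid limit

Define

$$
\Gamma_\infty(x,L)=\int_0^{\min(x,W)}\sqrt{\frac{W-v}{v}}\,dv,\qquad W=\frac{2L}\pi.
$$

This function is nondecreasing in $x$, strictly increasing in $L$, and homogeneous of degree one. The substitution $v=W\sin^2(\chi/2)$ gives (11). For $x\le W$, the substitution $v=xs^2$ gives

$$
\Gamma_\infty=2\sqrt{xW}\int_0^1\sqrt{1-(x/W)s^2}\,ds.
$$

The last integral lies in $[\pi/4,1]$ and tends to $1$ as $x/W\to0$. This proves (12).

Now let $L/n$ be smaller than a suitable constant. By (A2), $a-b=O(L/n)$, so $a<\pi$ and $L'=L$. The mean value theorem gives

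$$
w_a(\psi)=\big(1+O(L/n)\big)\sqrt{\frac{a-\psi}{\psi-b}}.
$$

With $L''=\pi n(a-b)/2$, it follows that $L=(1+O(L/n))L''$ and $\Gamma=(1+O(L/n))\,\Gamma_\infty(nG,L'')$. By monotonicity and homogeneity, replacing $L''$ with $L$ changes $\Gamma_\infty$ by a factor $1+O(L/n)$. This proves (10).

## Appendix B. Proof of the convergence bound

### An entire function modelled on the potential

We use Hörmander's estimate in one variable [22, Theorem 4.4.2]. If $\Phi$ is subharmonic on $\mathbb C$ and $\int|\omega|^2e^{-\Phi}\,dA<\infty$, then $\partial_{\bar z}v=\omega$ has a solution with

$$
\int|v|^2e^{-\Phi}(1+|z|^2)^{-2}\,dA\le\int|\omega|^2e^{-\Phi}\,dA.
$$

Take $\Phi(z)=(1-1/\Lambda)\,[u(\theta_0+rz)-\Gamma]$. Then $\Phi(0)=0$, and by (A3) it varies by at most $C$ on every unit disc. Fix a smooth cutoff $\Xi$ that is supported in the unit disc and equals $1$ for $|z|\le\frac12$. Apply the estimate to $\omega=(\partial_{\bar z}\Xi)/z$.

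The solution $v$ is holomorphic near $0$. Hence $f=\Xi-zv$ is entire, with $f(0)=1$ and

$$
\int|f|^2e^{-\Phi}(1+|z|^2)^{-3}\,dA\le C.
$$

The sub-mean-value inequality on unit discs now gives

$$
|f(z)|^2\le C(1+|z|)^6e^{\Phi(z)}. \tag{B1}
$$

With $\operatorname{sinc}x=\sin(x)/x$, set

$$
h(\theta)=f\Big(\frac{\theta-\theta_0}r\Big)\operatorname{sinc}^5\Big(\frac{n(\theta-\theta_0)}{10\Lambda}\Big).
$$

Then $h(\theta_0)=1$, and $h$ has exponential type at most $\frac n2(1-\frac1\Lambda)+\frac n{2\Lambda}=\frac n2$.

For real $\theta$, write $D=n|\theta-\theta_0|/\Lambda$, so that $|\theta-\theta_0|/r=\Lambda^2D$. On the real axis $u\ge0$, and $\Gamma/\Lambda\le C$ by (A2). Hence $\Phi\le u-\Gamma+C$ there. The squared sinc factor is at most $C(1+D)^{-10}$, so (B1) gives

$$
|h(\theta)|^2\le C\Lambda^{12}(1+D)^{-4}e^{u(\theta)-\Gamma},\qquad\theta\in\mathbb R. \tag{B2}
$$

### The filter

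Define

$$
Q(\theta)=\sum_{j\in\mathbb Z}\Big(|h(\theta+2\pi j)|^2+|h(-\theta+2\pi j)|^2\Big).
$$

The function $|h|^2$ is integrable on $\mathbb R$ and extends to an entire function of type at most $n$. By the Paley–Wiener theorem, its Fourier transform is supported in $[-n,n]$. The transform is continuous, so it also vanishes at $\pm n$. Therefore $Q$ is an even, nonnegative trigonometric polynomial of degree at most $n-1$, and $Q(\theta_0)\ge1$.

Every point $\theta'=\pm\theta+2\pi j$ satisfies $u(\theta')=u(\theta)$ and

$$
|\cos\theta-\cos\theta_0|\le|\theta'-\theta_0|=\Lambda D(\theta')/n.
$$

Since $n/\Lambda\ge1$, the sum of $(1+D(\theta'))^{-3}$ over these points is at most $C$. Using (B2) and $u=0$ on $[-b,b]$, we get

$$
|\cos\theta-\cos\theta_0|\,Q(\theta)\le C\Lambda^{13}e^{-\Gamma}/n,\qquad|\theta|\le b. \tag{B3}
$$

Unfolding the periodic sum and using $\epsilon e^u\le1$ on $\mathbb R$, we also get

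$$
\begin{aligned}
\epsilon\int_{-\pi}^\pi\big(|\cos\theta-\cos\theta_0|+\delta\big)Q\,d\theta
&\le2\epsilon\int_{\mathbb R}\big(|\theta-\theta_0|+\delta\big)|h|^2\,d\theta\\
&\le C\Lambda^{12}e^{-\Gamma}\Big(\frac{\Lambda^2}{n^2}+\frac{\delta\Lambda}n\Big).
\end{aligned} \tag{B4}
$$

### Proof of Theorem 1

Section 3.2 showed that $\tilde E_0\ge E_0$. Suppose that $\tilde E_0-E_0\ge\delta$. Then $\vartheta=\theta_0-\delta$ is feasible, with some witness $m$. Put

$$
P(\theta)=(\cos\theta-\cos\vartheta)\,Q(\theta).
$$

By the Fejér–Riesz theorem, $Q=|q|^2$ for some $q$ of the form used in (4). Condition (5) therefore implies $\mathcal L_m[P]\ge0$.

We compare this with $\mathcal L_o[P]=\sum_jp_jP(\theta_j)$. Since $[\vartheta,\theta_0]\subset[\pi/8,3\pi/4]$, the ground state contributes at most $-p_0\delta\sin(\pi/8)$.

An excited level contributes positively only if $|\theta_j|<\theta_0-\delta$. Together with (1), this forces $|\theta_j|\le\theta_0-\max(g,\delta)\le b$. For such a level, $P(\theta_j)\le(\cos\theta_j-\cos\theta_0)Q(\theta_j)$. Hence (B3) gives

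$$
\mathcal L_o[P]\le-p_0\delta\sin(\pi/8)+C\Lambda^{13}e^{-\Gamma}/n.
$$

Next, $P$ is a cosine polynomial of degree at most $n$, and $\|m-o\|_*\le2\epsilon$. By orthogonality and (B4),

$$
\begin{aligned}
\mathcal L_m[P]-\mathcal L_o[P]
&=\frac1\pi\int_{-\pi}^\pi P(\theta)\sum_{k=1}^n(m_k-o_k)\cos k\theta\,d\theta\\
&\le\frac{2n\epsilon}\pi\int_{-\pi}^\pi|P|\,d\theta
\le C\Lambda^{14}e^{-\Gamma}\Big(\frac1n+\delta\Big).
\end{aligned}
$$

Combining these inequalities yields $p_0\delta\le C\Lambda^{14}e^{-\Gamma}(1/n+\delta)$. Thus $p_0\min(1,n\delta)\le2C\Lambda^{14}e^{-\Gamma}$, which contradicts (7) if $C_1>2C$.

To obtain (8), take $G=g$ and let $\delta$ be the right-hand side of (8). By hypothesis $\delta\le1/n<\pi/8$, and (7) holds with equality. ∎

## Appendix C. Proof of the lower bound

### No filter exceeds the potential

For a trigonometric polynomial $f$ of degree at most $n$, define

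$$
N(f)=\max\Big(\max_{[-b,b]}|f|,\ \epsilon\max_{\mathbb R}|f|\Big).
$$

We claim that

$$
|f(\theta)|\le N(f)\,e^{u(\theta)}\qquad\text{for all }\theta\in\mathbb C. \tag{C1}
$$

View $\ln|f|-u$ as a function of $e^{i\theta}$. It is subharmonic away from $0$, $\infty$ and the arcs on which $\cos\theta\in\Sigma$. It is bounded above near $0$ and $\infty$, so both points are removable.

On the arc $|\theta|\le b$ we have $u=0$. The other arc is present only if $a<\pi$, and there $u=L$. On both arcs, therefore, $\ln|f|-u\le\ln N(f)$. The maximum principle gives (C1).

### Proof of Theorem 2

Let $\theta_0'=-E_0'$ and $\ell(f)=p\,[f(\theta_0)-f(\theta_0')]$.

In case (a), $|\theta_0'-\theta_0|\le r$ if $c_1\le1$. By (C1) and (A3), $|f|\le Ce^\Gamma N(f)$ on the disc of radius $2r$ about $\theta_0$. Cauchy's estimate for $f'$ gives

$$
|\ell(f)|\le Cp\,\frac{|\theta_0'-\theta_0|}r\,e^\Gamma N(f)\le Cc_1N(f).
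$$

In case (b), $\theta_0'=b$, and (C1) gives $|\ell(f)|\le2pe^\Gamma N(f)\le2c_1N(f)$. Choose $c_1$ so that $|\ell(f)|\le N(f)/16$ in both cases.

The map $f\mapsto(f|_{[-b,b]},\epsilon f)$ embeds the real trigonometric polynomials of degree at most $n$, with norm $N$, isometrically into $C([-b,b])\oplus_\infty C(\mathbb R/2\pi\mathbb Z)$. By the Hahn–Banach and Riesz theorems, there are real signed measures $\nu_1$ on $[-b,b]$ and $\nu_2$ on the circle with

$$
\ell(f)=\int f\,d\nu_1+\epsilon\int f\,d\nu_2,\qquad\|\nu_1\|+\|\nu_2\|\le\frac1{16}. \tag{C2}
$$

Subtract from each $\nu_i$ its total mass, placed at $\theta=0$. Since $\ell(1)=0$, the identity in (C2) is preserved, and the norms at most double.

Now $\nu_1=\nu_+-\nu_-$, where $\nu_\pm$ are positive measures on $[-b,b]$ of equal mass $w\le1/16$. By Carathéodory's theorem, we may replace them with finitely supported measures on $[-b,b]$ that have the same trigonometric moments through degree $n$.

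Let $\rho$ be uniform on the midpoints of $n$ equal subintervals of $[-\pi/8,\pi/8]$. Writing $\boldsymbol\delta_\theta$ for a unit point mass, set

$$
\mu=p\,\boldsymbol\delta_{\theta_0}+\nu_-+(1-p-w)\rho,\qquad
\mu'=p\,\boldsymbol\delta_{\theta_0'}+\nu_++(1-p-w)\rho. \tag{C3}
$$

These are probability measures, since $1-p-w\ge7/16$. By (C2),

$$
\int f\,d(\mu-\mu')=\epsilon\int f\,d\nu_2.
$$

This identity extends linearly to complex $f$ and proves (9).

Apart from the displayed point masses, both measures are supported in $[-b,b]$. This gives the stated ground state energies, overlaps and gaps. Each measure is realized by a diagonal Hamiltonian and a reference state whose amplitudes are the square roots of the weights. ∎

## Appendix D. Measurement cost

### Concentration

Choose $k_1,\dots,k_M$ independently and uniformly from $\{1,\dots,n\}$. Let $Y_i=\pm1$ be the outcome of a Hadamard test with mean $o_{k_i}$, and set $\tilde o_k=(n/M)\sum_{i:k_i=k}Y_i$. Then

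$$
\frac1n\sum_k\tilde o_k\cos k\theta=\frac1M\sum_iY_i\cos k_i\theta.
$$

By Hoeffding's inequality, at a fixed $\theta$ this deviates from its mean by more than $\epsilon/2$ with probability at most $2e^{-M\epsilon^2/8}$. By Bernstein's derivative inequality, the maximum modulus of a cosine polynomial of degree $n$ is at most twice its maximum over the midpoints of $4n$ equal subintervals of $[0,\pi]$. A union bound gives (3). For Gaussian errors, the same argument applies with the tail bound $2e^{-n\epsilon^2/(8\sigma^2)}$.

### Times off the grid

Let $\epsilon>0$ and $d=\lceil15L\rceil$. Take the instances of Theorem 2 with $n+d$ in place of $n$. We show that their signals satisfy

$$
|s(t)-s'(t)|\le C\epsilon\min(1,|t|)\qquad\text{for all real }|t|\le n. \tag{D1}
$$

Let $K(\psi)\propto\cos^{2d}(\psi/2)$ be normalized as a probability density on $[-\pi,\pi]$. Its mass outside $[-\pi/4,\pi/4]$ is at most $8\,[\cos(\pi/8)/\cos(\pi/16)]^{2d}\le\epsilon$.

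Write $t=k+\tau$, where $k$ is $t$ rounded toward zero. Let $B$ be the periodic extension of $e^{i\tau\theta}-1$ from $(-\pi,\pi]$. Then $B*K$ is a trigonometric polynomial of degree at most $d$, bounded by $\pi|\tau|$. For $|\theta|\le3\pi/4$, the periodic extension affects the convolution only where $|\psi|\ge\pi/4$. Hence

$$
\big|(B*K)(\theta)-(\gamma e^{i\tau\theta}-1)\big|\le3\pi|\tau|\epsilon,
$$

where

$$
\gamma=\int\cos(\tau\psi)K(\psi)\,d\psi\ge\int\cos\psi\,K(\psi)\,d\psi=\frac d{d+1}\ge\frac12.
$$

Multiply by $e^{ik\theta}$ and integrate against $\mu-\mu'$, which is supported in $[-3\pi/4,3\pi/4]$. By (9),

$$
\gamma\,|s(t)-s'(t)|\le7\pi|\tau|\epsilon+\epsilon\,\mathbf 1_{k\ne0}.
$$

This proves (D1).

### Information per run

The measure $\rho$ in (C3) now has $J=n+d$ atoms. Its Fourier transform is a normalized Dirichlet kernel, so for $|t|\le n$,

$$
\Big|\int e^{it\theta}d\rho\Big|=\frac{|\sin(\pi t/8)|}{J\,|\sin(\pi t/(8J))|}\le1-c\min(1,t^2).
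$$

Because $\rho$ has weight at least $7/16$, it follows that $1-|s'(t)|\ge c\min(1,t^2)$.

A Hadamard test with ancilla phase $\varphi$ has outcomes $\pm1$ with mean $\operatorname{Re}(e^{i\varphi}s(t))$. The relative entropy between its outcome distributions under the two instances is at most their $\chi^2$ divergence. By (D1), this is at most

$$
\frac{|s(t)-s'(t)|^2}{1-|s'(t)|^2}\le C\epsilon^2.
$$

By the chain rule, $M$ adaptive tests have total relative entropy at most $CM\epsilon^2$. If $|E_0-E_0'|>\delta$, a successful interval estimator forces a total variation distance of at least $1/3$. Pinsker's inequality then gives

$$
M\ge c\,\epsilon^{-2}. \tag{D2}
$$

For the more general circuits of Section 6, consider an eigenstate with phase $\theta$. Each controlled step multiplies one branch by $e^{\pm i\theta}$. The probability of any event is therefore a trigonometric polynomial $f(\theta)\in[0,1]$ of degree at most $n$. For the reference state, this probability is $\int f\,d\mu$. By (9), each run has total variation distance at most $\epsilon$. Coupling successive runs gives $M\epsilon\ge1/3$.

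### Proof of Theorem 3

Take $L=\kappa'y$ for a fixed $\kappa'>0$. Since $y=o(n)$, we have $\Lambda=L$ eventually and $G=\xi y/n\to0$. By (10) and homogeneity,

$$
\Gamma=\big(\Gamma_\infty(\xi,\kappa')+o(1)\big)\,y.
$$

This formula is unchanged if $n$ is replaced by $n+d$, or if $G$ is multiplied by $1+o(1)$.

*Upper bound.* If $\kappa'>\kappa$, then $\Gamma\ge(1+\eta_0)y$ for some $\eta_0>0$ and all large $y$. The quantity $p\min(1,\delta T)$ eventually equals $\xi ye^{-y}$ in the gapped problem and $e^{-y}$ in the gapless problem. In both cases (7) holds for large $y$, so $E_0\in[\tilde E_0-\delta,\tilde E_0]$ whenever (2) holds. By (3), it suffices to take

$$
M=\big\lceil8e^{2\kappa'y}\ln(24n)\big\rceil=e^{(2\kappa'+o(1))y}.
$$

*Lower bound.* If $\kappa'<\kappa$, then $\Gamma\le(1-\eta_0)y$ for some $\eta_0>0$ and all large $y$. Take $\theta_0=\pi/2$ and apply Theorem 2 with $n+d$ steps.

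In the gapped problem, $\Lambda(n+d)=O(y^2/g)$ and $e^{-\Gamma}/p\ge e^{\eta_0y}\delta/g$. Case (a) gives an energy separation of at least a fixed multiple of

$$
y^{-2}\min\big(g,\ \delta e^{\eta_0y}\big).
$$

This exceeds $\delta$ for large $y$, since $\delta\le g/y^3$.

In the gapless problem, use case (b) with $G=(1+1/y)\delta$. Its hypothesis $e^{-y}\le c_1e^{-\Gamma}$ holds for large $y$, and the separation again exceeds $\delta$.

In both problems, (D2) gives $M_*\ge ce^{2\kappa'y}$. Letting $\kappa'\to\kappa$ from either side proves the theorem, and (13) follows from (11). The same instances give the bound $e^{(\kappa-o(1))y}$ for the more general circuits. ∎
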